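\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Birational models with Bott vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth complex projective variety of dimension at least three acquires Bott vanishing after finitely many blow-ups, provided that its cone of curves is spanned by finitely many disjoint smooth curves of genus at most one. Hence Bott vanishing holds on a birational model of every Fano manifold of Picard number one, on rationally connected varieties that are not stably rational, and on varieties of every Kodaira dimension. We also construct a surface of general type with Bott vanishing.
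\end{abstract}

\maketitle

Let $Y$ be a smooth complex projective variety of dimension $n$ and $L$ an ample line bundle on it. The Kodaira--Akizuki--Nakano theorem gives $H^i(Y,\Omega^p_Y\otimes L)=0$ for $i+p>n$. On projective space much more is true, and the stronger property carries Bott's name.

\begin{defn}
The variety $Y$ satisfies \emph{Bott vanishing} if $H^i(Y,\Omega^p_Y\otimes L)=0$ for all $i>0$, all $p\geqslant0$ and all ample line bundles $L$.
\end{defn}

This is a very restrictive condition. It fails whenever $K_Y$ is ample, because $H^n(Y,K_Y)\neq0$, and a Fano variety that satisfies it is rigid. In this paper we ask whether it restricts the birational type of $Y$. Can $Y$ be of general type? If $Y$ is rationally connected, must it be rational? We answer both questions: $Y$ can be of general type in every dimension $n\geqslant2$, and it can be rationally connected but not stably rational in every dimension $n\geqslant3$.

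Bott vanishing holds for abelian varieties and, by a theorem of Danilov and Steenbrink, for toric varieties (see \cite{BTLM}). P.~Achinger, J.~Witaszek and M.~Zdanowicz \cite{AWZ} asked whether a rationally connected variety with this property has to be toric. In \cite{T1} B.~Totaro gave a counterexample, the quintic del Pezzo surface, and also proved Bott vanishing for many K3 surfaces. There he asks what the property means, and notes that it has no clear interpretation in the classification of varieties. S.~Torres \cite{Tor} proved it for the stable GIT quotients of $(\PP^1)^m$ by $PGL_2$, and C.~Wang \cite{W} studied it on elliptic surfaces. In \cite{KT} T.~Kawakami and Totaro deduced it from the existence of an int-amplified endomorphism, using Fujita's vanishing theorem, which is also our main tool. The work closest to ours is Totaro's classification \cite{T2} of the Fano threefolds with Bott vanishing. He observed that the property can appear after a blow-up: it fails for the quadric threefold and holds for its blow-up at a point. The rationally connected examples in these papers are all rational, and we know of no earlier example of general type.

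In the first part we compute the direct images of twisted differential forms under a blow-up and obtain a criterion for vanishing. In the second part we prove the main result, Theorem~\ref{main}: a variety of dimension at least three has a blow-up with Bott vanishing if ampleness on it is detected by finitely many disjoint smooth curves of small genus. We blow up a curve that meets the given curves a great many times, which forces every ample line bundle on the blow-up to come from a very positive one. In the third part we treat surfaces, where the centre is a finite set and a different argument is needed.

The result does not cover all birational types. In particular, we do not know whether every rationally connected variety has a model with Bott vanishing.

\medskip
{\bf Notations and conventions.}
\medskip

The ground field is $\mathbb C$. Line bundles are written additively, and $F(B)=F\otimes\OO(B)$. We denote by $I_S$ the ideal sheaf of a subvariety $S$, and by $N_S$ and $N^*_S$ its normal and conormal bundles in the ambient variety $Z$.

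A coherent sheaf is \emph{acyclic} if its cohomology vanishes in all positive degrees. A sheaf is acyclic if it has a finite filtration with acyclic quotients, or a finite left resolution by acyclic sheaves.

\emph{Fujita's theorem} \cite[1.4.35]{Laz} is the following statement. For a coherent sheaf $F$ and an ample line bundle $A$ on a projective variety there is $k_0$ such that $F(kA+B)$ is acyclic for all $k\geqslant k_0$ and all nef line bundles $B$.

A vector bundle on a smooth projective curve is nef if and only if all its quotient bundles have nonnegative degree, and exterior powers of nef bundles are nef \cite[6.4.15, 6.2.12]{Laz}. If $V$ is nef, the curve has genus $g$ and $\deg B>2g-2$, then $V(B)$ is acyclic. Indeed, there is no nonzero map from $V$ to the line bundle $K-B$ of negative degree, and Serre duality applies.

\section{A criterion of vanishing on a blow-up}

Let $Z$ be a smooth projective variety and $S\subset Z$ a smooth irreducible subvariety of codimension $c\geqslant2$. Let $\pi\colon Y\to Z$ be the blow-up along $S$, with exceptional divisor $E$. We need the following consequence of Fujino's relative Bott vanishing for toric morphisms.

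\begin{lemma}[{\cite[\S4]{T2}}]\label{rel}
We have $R^i\pi_*\bigl(\Omega^p_Y(-aE)\bigr)=0$ for all $i>0$, $p\geqslant0$ and $a\geqslant1$.
\end{lemma}

Put $\mathcal F^p_a=\pi_*(\Omega^p_Y(-aE))$. This is a subsheaf of $\pi_*\Omega_Y^p=\Omega^p_Z$. For $a=1$ it is computed in \cite[\S\S4, 6]{T2}. We extend that local calculation to all $a$.

\begin{lemma}\label{forms}
The sheaf $\mathcal F^p_a$ contains $I_S^a\Omega^p_Z$. The quotient has a finite filtration, each factor of which is a direct summand of one of the bundles
\begin{equation}\label{pieces}
\Sym^jN_S^*\otimes\Lambda^qN_S^*\otimes\Omega_S^{p-q},\qquad 0\leqslant j<a,\quad 0\leqslant q\leqslant c.
\end{equation}
\end{lemma}

\begin{proof}
Take local analytic coordinates $(x_1,\dots,x_c,z)$ with $S=\{x=0\}$, and let $\iota$ be the contraction with $\sum x_i\partial/\partial x_i$. Write a $p$-form as $\omega=\sum\omega_{j,q}$, where the terms of $\omega_{j,q}$ are homogeneous of degree $j$ in $x$ and contain exactly $q$ of the $dx_i$.

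Consider the chart $x_1=u$, $x_i=uy_i$ $(i>1)$ of $Y$, in which $E=\{u=0\}$. The form $\sum_{j+q=w}\omega_{j,q}$ pulls back to $u^w\alpha+u^{w-1}du\wedge\beta$, where $\alpha$ and $\beta$ involve only $y$ and $z$. Its contraction pulls back to $u^w\beta$. Since $\iota$ takes type $(j,q)$ to type $(j+1,q-1)$, we see that $\pi^*\omega$ is divisible by $u^a$ if and only if
\[
\omega_{j,q}=0\ \text{ for }j+q<a,\qquad \iota\,\omega_{j,q}=0\ \text{ for }j+q=a .
\]
These conditions hold for $\omega\in I_S^a\Omega_Z^p$.

Now filter $\Omega_Z^p/I_S^a\Omega^p_Z$ first by the powers of $I_S$ and then by the number of conormal factors. The factors of this filtration are the bundles \eqref{pieces}. The conditions above concern each $\omega_{j,q}$ separately. So the subsheaf that $\mathcal F^p_a$ induces in \eqref{pieces} is zero for $j+q<a$ and is the whole bundle for $j+q>a$. For $j+q=a$ it is the tensor product of $\Omega_S^{p-q}$ with the kernel of the Koszul differential
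\[
\Sym^jN_S^*\otimes\Lambda^qN_S^*\longrightarrow\Sym^{j+1}N_S^*\otimes\Lambda^{q-1}N_S^*.
\]
This kernel is associated with a subrepresentation of $GL_c$, so it is a direct summand.
\end{proof}

The two lemmas and the Leray spectral sequence give our criterion.

\begin{proposition}\label{crit}
Let $B$ be a line bundle on $Z$ and let $a\geqslant1$. Suppose that

{\rm(i)} the bundles \eqref{pieces}, twisted by $B$, are acyclic;

{\rm(ii)} the sheaf $I_S^a\Omega^p_Z(B)$ is acyclic.

\noindent Then $\Omega^p_Y(\pi^*B-aE)$ is acyclic.
\end{proposition}

\begin{remark}\label{points}
Both lemmas are local on $Z$. So we may also blow up several points $v_k$, each with its own multiplicity $a_k\geqslant1$. In this case (i) is automatic, and in (ii) the ideal $I_S^a$ is replaced by $\prod I_{v_k}^{a_k}$.
\end{remark}

\section{The construction in dimension at least three}

Throughout this part $Z$ is a smooth projective variety of dimension $n\geqslant3$.

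\begin{definition}
A disjoint union $C=C_1\sqcup\dots\sqcup C_r$ of smooth irreducible curves in $Z$ is a \emph{test curve} if

(T1) every line bundle $B$ with $B\cdot C_j>0$ for all $j$ is ample;

(T2) $B\cdot C_j>2g(C_j)-2$ for all $j$ and all ample line bundles $B$.
\end{definition}

By Kleiman's criterion, (T1) holds if the $C_j$ span the closed cone of curves. Condition (T2) is automatic for curves of genus $0$ or $1$.

We first place $C$ on a surface where it is very negative.

\begin{lemma}\label{surface}
Let $C=\bigsqcup C_j$ be a smooth curve in $Z$ and let $0<\eta<1$. Let $A$ be a very ample line bundle such that $I_C(A)$ and all $I_{C_j}(A)$ are globally generated. For large $d$ there is a smooth irreducible surface $W\supset C$, the complete intersection of $n-2$ members of $|dA|$, on which $C_j^2<0$ for all $j$. Moreover, there is a $\QQ$-divisor $\Gamma=\sum\varepsilon_jC_j$ on $W$, with $\varepsilon_j>0$, such that $P=A+\Gamma$ is nef, $P\cdot C_j=0$ for all $j$, and $A-(1-\eta)P$ is ample.
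\end{lemma}

\begin{proof}
Let $W$ be cut out by $n-2$ general sections of $I_C(dA)$. It is smooth outside $C$ by Bertini's theorem. Along $C$ the differentials of the equations are $n-2$ general sections of the globally generated bundle $N_C^*(dA)$ of rank $n-1$. Such sections become dependent only in codimension two, hence nowhere on $C$. So $W$ is smooth. It is connected, being an intersection of ample divisors.

The sequence of normal bundles gives
\[
C_j^2=\deg N_{C_j}-(n-2)d\,(A\cdot C_j).
\]
Thus for large $d$ the numbers $\varepsilon_j=-(A\cdot C_j)/C_j^2$ are positive and $\varepsilon=\sum\varepsilon_j\leqslant\eta$. As the $C_j$ are disjoint, $P\cdot C_j=0$. On all other irreducible curves $P$ is positive, so $P$ is nef. Finally, $\OO_W(A-C_j)$ is a quotient of $I_{C_j}(A)$ and is therefore nef. Hence
\[
A-(1-\eta)P=\bigl(\eta-(1-\eta)\varepsilon\bigr)A+(1-\eta)\sum\varepsilon_j(A-C_j)
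\]
is ample.
\end{proof}

\begin{theorem}\label{one}
Let $C\subset Z$ be a test curve whose conormal bundle is nef. Then there is a smooth irreducible curve $S\subset Z$ such that the blow-up $Y$ of $Z$ along $S$ satisfies Bott vanishing.
\end{theorem}

\begin{proof}
\emph{Choice of $S$.} Put $\eta=1/(n+1)$. Fix $A$, $d$, $W$, $\Gamma$ and $P$ as in Lemma~\ref{surface}, and put $M=(1-\eta)P$. Choose a positive integer $k$ such that $k\Gamma$ is integral and $k$ is a bound in Fujita's theorem, with respect to $A$, for all the sheaves $\Omega_Z^p$ on $Z$ and $\Omega^p_Z|_W$ on $W$. Choose $e$ such that $eA-K_W$ is nef on $W$.

Let $m$ be so large and divisible that $m\eta$ and $m(1-\eta)\Gamma$ are integral, the divisor $m(A-M)$ is very ample on $W$, and
\begin{equation}\label{m}
m\geqslant(n-2)d+k,\qquad m(1-\eta)\geqslant k,\qquad m\eta\geqslant\max(d,e).
\end{equation}
Let $S\subset W$ be a general member of $|m(A-M)|=|m\eta A-m(1-\eta)\Gamma|$. It is smooth, irreducible and different from the $C_j$. Put $\delta=A\cdot S$. On $W$ we have
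\begin{equation}\label{S}
S\cdot C_j=m\,A\cdot C_j,\qquad S^2\leqslant m\eta\delta .
\end{equation}

\emph{Ample line bundles on $Y$.} Let $L=\pi^*B-aE$ be ample. Then $a\geqslant1$. The strict transform $C_j'$ of $C_j$ satisfies $E\cdot C'_j=S\cdot C_j$. So for $B_0=B-maA$ we get $B_0\cdot C_j=L\cdot C_j'>0$. By (T1),
\[
B=B_0+maA\quad\text{with $B_0$ ample.}
\]
We now check the two conditions of Proposition~\ref{crit}.

\emph{Condition (i).} The bundle $N_S^*$ is an extension of $\OO_S(-S)$ by $\OO_S(-dA)^{\oplus(n-2)}$. By \eqref{m} and \eqref{S}, all these line bundles have degree at least $-m\eta\delta$. In \eqref{pieces} we have $j+q\leqslant a+n-2\leqslant a(n-1)$. So $(\Sym^jN_S^*\otimes\Lambda^qN^*_S)(B)$ is filtered by line bundles of degree greater than
\[
am\delta-a(n-1)m\eta\delta=2am\eta\delta\geqslant e\delta+m\eta\delta\geqslant(K_W+S)\cdot S=2g(S)-2.
\]
These degrees are also positive. Hence the line bundles are acyclic, and remain so after tensoring with $\Omega^1_S$.

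\emph{Condition (ii).} Put $F=\Omega_Z^p$ and $\mathfrak a_i=I_S^a\cap I_W^i$ for $0\leqslant i\leqslant a$. Then $\mathfrak a_0=I_S^a$ and $\mathfrak a_a=I_W^a$. In local coordinates with $I_W=(x_1,\dots,x_{n-2})$ and $I_S=(x_1,\dots,x_{n-2},t)$ one sees that
\[
\mathfrak a_i/\mathfrak a_{i+1}=(I_W^i/I_W^{i+1})\otimes\OO_W(-(a-i)S).
\]
Here $I_W^i/I_W^{i+1}$ is a direct sum of copies of $\OO_W(-idA)$, and $mA-S\sim mM$. So it is enough to prove that $I_W^aF(B)$ and the sheaves
\[
F_i=F|_W\bigl(B_0+i(m-d)A+(a-i)mM\bigr),\qquad 0\leqslant i<a,
\]
are acyclic.

The ideal $I_W^a$ is generated by the maximal minors of the $a\times(a+n-3)$ band matrix formed from the equations of $W$. It has the expected codimension $n-2$, so the Eagon--Northcott complex \cite[Appendix B.2]{Laz} resolves it. The terms are sums of copies of $\OO_Z(-(a+l)dA)$ with $0\leqslant l\leqslant n-3$. Since
\[
ma-(a+l)d\geqslant a\bigl(m-(n-2)d\bigr)\geqslant k,
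\]
they become acyclic after tensoring with $F(B)$. Thus $I_W^aF(B)$ is acyclic.

For $i\geqslant1$ the sheaf $F_i$ is acyclic by Fujita's theorem, because $m-d\geqslant k$ and $M$ is nef.

It remains to consider $F_0=F|_W(B_0+amM)$. We have
\[
amM-k\Gamma=kA+\bigl(am(1-\eta)-k\bigr)P,
\]
and the last summand is nef by \eqref{m}. So the subsheaf $F_0(-k\Gamma)$ is acyclic. The quotient $F_0/F_0(-k\Gamma)$ is filtered by sheaves $F|_{C_j}\otimes Q$, where
\[
Q=\OO_W(B_0+amM-lC_j)|_{C_j},\qquad l\geqslant0 .
\]
As $M\cdot C_j=0$ and $C_j^2<0$, we have $\deg Q\geqslant B_0\cdot C_j$. This number is positive, and it exceeds $2g(C_j)-2$ by (T2). The bundle $F|_{C_j}$ is an extension of $\Lambda^{p-1}N_{C_j}^*\otimes\Omega^1_{C_j}$ by $\Lambda^pN^*_{C_j}$, and both exterior powers are nef. So $F|_{C_j}\otimes Q$ is acyclic, and hence so is $F_0$.
\end{proof}

Next we remove the assumption on the conormal bundle. Let $h(C_j)$ be the largest degree of a subsheaf of $N_{C_j}$, the zero subsheaf included, and put $h(C)=\sum h(C_j)$. This is a nonnegative integer, and $h(C)=0$ exactly when $N^*_C$ is nef.

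\begin{lemma}\label{reduce}
Let $C\subset Z$ be a test curve with $h(C)>0$. Then some blow-up $Z_1$ of $Z$ along a smooth irreducible subvariety of codimension two contains a test curve $\widetilde C$ with $h(\widetilde C)<h(C)$.
\end{lemma}

\begin{proof}
Take a very ample $A$ with $I_C(A)$ globally generated. Choose a general $s\in H^0(I_C(A))$ and then a general $t\in H^0(A)$. As in Lemma~\ref{surface}, the divisor $\{s=0\}$ is smooth. The subvariety $S=\{s=t=0\}$ is smooth and irreducible of dimension $n-2\geqslant1$, and $\{t=0\}$ is transversal to $C$.

Let $\pi\colon Z_1\to Z$ be the blow-up along $S$. The pencil $(s:t)$ embeds $Z_1$ in $Z\times\PP^1$. Let $G$ be the pull-back of $\OO_{\PP^1}(1)$. Let $C_j'$ be the strict transform of $C_j$, and let $\ell\cong\PP^1$ be the fibre of $\pi$ over a point of $S\setminus C$. We put $\widetilde C=\ell\sqcup\bigsqcup C_j'$.

Every line bundle on $Z_1$ has the form $L=\pi^*B+aG$. The pencil is constant on $C'_j$, so $L\cdot C'_j=B\cdot C_j$ and $L\cdot\ell=a$. If all these numbers are positive, then $B$ is ample and $L$ is the restriction of an ample line bundle on $Z\times\PP^1$. This proves (T1) for $\widetilde C$. If $L$ is ample, the same formulas show that $B$ is ample, and (T2) follows.

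The bundle $N_\ell$ is an extension of $\OO(-1)$ by $\OO^{\oplus(n-2)}$, so $h(\ell)=0$. Near a point of $S\cap C$ take coordinates $(s,t,z)$ with $C=\{s=z=0\}$. In the chart $s=s't$ we have $C'_j=\{s'=z=0\}$ and $ds=t\,ds'$ along $C_j'$. Hence $N_{C_j'}$ is the subsheaf of $N_{C_j}$ consisting of the sections $\nu$ for which $ds(\nu)$ vanishes on $S\cap C_j$. In particular $h(C_j')\leqslant h(C_j)$.

Suppose that $h(C_1)>0$. If two subsheaves of $N_{C_1}$ have degree $h(C_1)$, then so does their intersection, because $\deg(V\cap V')+\deg(V+V')=\deg V+\deg V'$. So there is a smallest subsheaf $V_0$ of this degree, and $V_0\neq0$. Since $N_C^*(A)$ is generated by the differentials of the sections of $I_C(A)$, the map $ds|_{V_0}$ is nonzero for general $s$. For general $t$ it is nonzero at the points of $S\cap C_1$, and this set is not empty. Thus $V_0\not\subset N_{C_1'}$, and $h(C_1')<h(C_1)$.
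\end{proof}

Induction on $h(C)$, followed by Theorem~\ref{one}, gives the main result.

\begin{theorem}\label{main}
Let $Z$ be a smooth projective variety of dimension at least three that contains a test curve. Then there is a finite sequence of blow-ups with smooth irreducible centres $Y\to\dots\to Z$ such that $Y$ satisfies Bott vanishing. This applies in particular when the closed cone of curves of $Z$ is spanned by finitely many disjoint smooth curves of genus at most one.
\end{theorem}

\begin{corollary}\label{fano}
Every Fano manifold of Picard number one has a blow-up that satisfies Bott vanishing. For every $n\geqslant3$ there is a rationally connected $n$-fold that satisfies Bott vanishing and is not stably rational.
\end{corollary}

\begin{proof}
In dimension at most two the only such manifolds are $\PP^1$ and $\PP^2$. A Fano manifold of dimension at least three is rationally connected and contains a smooth rational curve \cite[V.2.13, IV.3.9]{Kol}. If the Picard number is one, this is a test curve.

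By \cite{T3}, for $n\geqslant 3$ a very general hypersurface of degree at least $2\lceil(n+2)/3\rceil$ in $\PP^{n+1}$ is not stably rational. (For quartic threefolds this is due to Colliot-Th\'el\`ene and Pirutka.) The bound is satisfied by Fano hypersurfaces of degree $n+1$.
\end{proof}

\begin{corollary}\label{kappa}
For every $n\geqslant3$ and every $\kappa\in\{-\infty,0,1,\dots,n\}$ there is a smooth projective $n$-fold of Kodaira dimension $\kappa$ that satisfies Bott vanishing.
\end{corollary}

\begin{proof}
For $\kappa=-\infty$ take $\PP^n$. For $\kappa=0$ apply Theorem~\ref{main} to a smooth hypersurface of degree $n+2$ in $\PP^{n+1}$ that contains a line.

Let $1\leqslant\kappa\leqslant n$. In $\PP^\kappa\times\PP^{n+1-\kappa}$ choose disjoint curves $C_1=\text{line}\times\text{point}$ and $C_2=\text{point}\times\text{line}$. The ideal of their union is globally generated after twisting by $\OO(2,2)$. So, as in Lemma~\ref{surface}, a general hypersurface $Z$ of bidegree $(\kappa+2,\,n+2-\kappa)$ through them is smooth. By the Lefschetz theorem every line bundle on $Z$ is some $\OO(a,b)$, so $C_1\sqcup C_2$ is a test curve. Finally, $K_Z=\OO(1,0)$ and $Z$ maps onto $\PP^\kappa$, so $Z$ has Kodaira dimension $\kappa$.
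\end{proof}

\begin{example}
Let $Z\subset\PP^{n+1}$ be a general hypersurface of degree $d\geqslant n$ containing a fixed line $C$. Then $N_C$ is the kernel of a map $\OO(1)^{\oplus n}\to\OO(d)$ given by $n$ general binary forms of degree $d-1$. They are linearly independent, so $H^0(N_C(-1))=0$ and $N_C^*$ is nef. By Theorem~\ref{one}, a single blow-up along a curve suffices.

For $d\geqslant n+3$ we obtain varieties of general type with Bott vanishing and Picard number two. This value is the smallest possible, since a variety of general type with Picard number one has ample canonical class.
\end{example}

\begin{example}
Let $X$ be any smooth projective variety of positive dimension. Embed it in $\PP^N$ as a nonlinear subvariety of codimension at least two whose ideal is generated by quadrics. Let $Z$ be the blow-up of $\PP^N$ along $X$. The linear systems $|H|$ and $|2H-E|$ together embed $Z$ in a product of projective spaces. The basis dual to $H$ and $2H-E$ consists of the strict transform of a secant line not contained in $X$ and a line in a fibre of $E\to X$. These two curves can be chosen disjoint, and then they form a test curve.

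By the blow-up formula for cohomology, the Hodge structure of $X$ is, up to a Tate twist, a direct summand of that of a rational variety with Bott vanishing.
\end{example}

\section{The case of surfaces}

On a surface the centre $S$ used above falls apart into points, and each point gets its own multiplicity. We control these multiplicities by a condition on the intersection form.

\begin{proposition}\label{tree}
Let $Z$ be a smooth projective surface, and let $D=\sum D_i$ be a tree of smooth rational curves on it with simple normal crossings. Suppose that

{\rm(a)} the $D_i$ form a basis of $NS(Z)\otimes\QQ$, and $\det(D_i\cdot D_j)=\pm1$;

{\rm(b)} every proper subset of the $D_i$ has a negative definite intersection matrix;

{\rm(c)} $D\cdot D_i\leqslant2$ for all $i$.

\noindent Choose $N$ distinct points $v_{i1},\dots,v_{iN}$ on each $D_i$, away from the nodes of $D$. If $N$ is large, the blow-up $Y$ of $Z$ at all these points satisfies Bott vanishing.
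\end{proposition}

\begin{proof}
By (a) there are integral divisors $F_j=\sum_i g_{ij}D_i$ with $F_j\cdot D_i=\delta_{ij}$. By (b) and the Hodge index theorem, $g_{jj}=F_j^2\geqslant1$. The divisor $F_j-g_{jj}D_j$ is supported on a negative definite set of curves and has nonpositive degree on each of them, so it is effective. Thus each $F_j$ is effective and nef. The sum $H=\sum F_j$ contains every $D_i$ and has degree one on it. By (a) every other curve meets $D$, so $H$ is ample by Nakai's criterion.

Let $L=\pi^*B-\sum a_{ik}E_{ik}$ be ample on $Y$. Put $b_i=B\cdot D_i$ and $\alpha_i=\max_k a_{ik}$. Intersecting $L$ with the exceptional curves and with the strict transforms of the $D_i$, we get
\begin{equation}\label{ineq}
a_{ik}\geqslant1,\qquad b_i\geqslant1+\sum_k a_{ik}\geqslant\alpha_i+N .
\end{equation}
The case $p=2$ is Kodaira vanishing, so let $p\leqslant1$. Put $J=\prod I_{v_{ik}}^{a_{ik}}$. For an effective divisor $\Delta$ supported on $D$ put
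\[
\mathcal G_\Delta=\bigl(J\cap\OO(-\Delta)\bigr)\otimes\Omega^p_Z(B).
\]
By Remark~\ref{points} we have to show that $\mathcal G_0$ is acyclic. We use the filtration $\mathcal G_0\supset\mathcal G_D\supset\mathcal G_{\Theta}$, where $\Theta=D+\sum\alpha_jF_j$. All lower bounds on $N$ below depend only on $Z$ and $D$.

\emph{The subsheaf $\mathcal G_\Theta$.} The divisor $\Theta$ contains $\alpha_iD_i$ for each $i$, so $\mathcal G_\Theta=\Omega_Z^p(B-\Theta)$. Numerically $B-\Theta\equiv-D+\sum(b_j-\alpha_j)F_j$. By \eqref{ineq}, this is the sum of $NH-D$ and a nef class. So $\mathcal G_\Theta$ is acyclic for large $N$, by Fujita's theorem for $\Omega^p_Z(-D)$.

\emph{The quotient $\mathcal G_D/\mathcal G_\Theta$.} Pass from $D$ to $\Theta$ by adding the copies of the $F_j$ in turn, one component at a time. Every intermediate divisor has the form
\[
\Delta=D+\sum\beta_jF_j+R,\qquad 0\leqslant\beta_j\leqslant\alpha_j,\quad 0\leqslant R\leqslant H .
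\]
Let $\mu$ be the multiplicity of $D_i$ in $\Delta$, so that $\mu\geqslant1+\beta_i$. Then $\mathcal G_\Delta/\mathcal G_{\Delta+D_i}=\Omega_Z^p|_{D_i}\otimes Q$, where
\[
Q=\OO(B-\Delta)|_{D_i}\Bigl(-\sum_k\max(a_{ik}-\mu,0)\,v_{ik}\Bigr).
\]
There are finitely many possible $R$, so all the numbers $(D+R)\cdot D_i$ are at most some constant $c$. By \eqref{ineq},
\[
\deg Q\geqslant1+\sum_k\min(a_{ik},\mu)-\beta_i-c\geqslant N-c .
\]
Indeed, a term of the sum with $a_{ik}=\alpha_i$ is at least $\beta_i$, and each of the other $N-1$ terms is at least $1$. So all these quotients are acyclic for large $N$.

\emph{The quotient $\mathcal G_0/\mathcal G_D$.} It equals $\Omega^p_Z|_D\otimes Q$, where now $Q=\OO_D(B)(-\sum a_{ik}v_{ik})$. By \eqref{ineq} this line bundle has positive degree on every $D_i$. Since $D$ is a tree of rational curves, $Q$ is acyclic. This settles the case $p=0$.

For $p=1$, the restriction $\Omega_Z^1\to\bigoplus\Omega^1_{D_i}$ is surjective with kernel $\Omega^1_Z(\log D)(-D)$. Taking residues, we get an exact sequence
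\[
0\to\bigoplus\OO_{D_i}(-D)\to\Omega^1_Z|_D\to\bigoplus\Omega^1_{D_i}\to0 .
\]
By (c), after tensoring with $Q$ all the outer summands are line bundles of degree at least $-1$ on $\PP^1$. They are acyclic, and the proof is complete.
\end{proof}

\begin{theorem}\label{gt}
There is a smooth projective surface of general type that satisfies Bott vanishing.
\end{theorem}

\begin{proof}
In the weighted projective space $\PP(1,35,28,20)$ with coordinates $w,x,y,z$, consider the surface $X$ of degree $140$ given by
\[
x^4+y^5+z^7+w\,g(w,x,y,z)=0,
\]
where $g$ is very general of degree $139$. Let $\sigma\colon Z\to X$ be the minimal resolution, and let $D$ be the reduced preimage of the curve $C=\{w=0\}$. We show that $Z$ is of general type and that Proposition~\ref{tree} applies to $D$.

\emph{The configuration $D$.} The functions $x^4,y^5,z^7$ identify $C$ with a line in $\PP^2$, and $C^2=140/(35\cdot28\cdot20)=1/140$. The singular points of $X$ are the three points of $C$ where $x$, $y$ or $z$ vanishes. They are cyclic quotient singularities of types $\frac14(1,3)$, $\frac15(1,3)$ and $\frac17(1,6)$, and at each of them $C$ is a coordinate axis.

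So $D$ is a star. Its centre $D_0$ is the strict transform of $C$. Its arms are a chain of three $(-2)$-curves, a chain consisting of a $(-3)$-curve $D'$ and a $(-2)$-curve $D''$, and a chain of six $(-2)$-curves. We have
\[
D_0^2=\tfrac1{140}-\tfrac34-\tfrac\omega5-\tfrac67,
\]
where $\omega=2$ if $D_0$ meets $D'$, and $\omega=3$ if it meets $D''$. Only $\omega=2$ gives an integer, and then $D_0^2=-2$. Condition (c) follows.

The determinant of $-(D_i\cdot D_j)$ is
\[
4\cdot5\cdot7\cdot\bigl(2-\tfrac34-\tfrac25-\tfrac67\bigr)=140\cdot\bigl(-\tfrac1{140}\bigr)=-1 .
\]
A star with centre $D_0$ and shorter arms is negative definite if the corresponding expression in parentheses is positive. Deleting the last curve of an arm replaces $\frac34$, $\frac25$ or $\frac67$ by $\frac23$, $\frac13$ or $\frac56$ respectively. This increases the expression by at least $\frac1{42}>\frac1{140}$, so these three stars are negative definite. Every connected proper subconfiguration of $D$ lies in one of them or in an arm. This proves (b).

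\emph{The canonical class.} By adjunction $K_X\sim(140-84)C=56C$, and hence
\[
K_Z\sim56\,\sigma^*C-\tfrac25D'-\tfrac15D''.
\]
The divisor $\sigma^*C$ is effective, nef and big, and it contains $D'$ and $D''$ with coefficients $\frac25$ and $\frac15$. So $K_Z$ is effective and big. Thus $p_g(Z)>0$ and $Z$ is of general type.

\emph{The N\'eron--Severi group.} We use the classical Noether--Lefschetz argument \cite[\S3.3]{Voi}. Let $V\subset H^2(Z,\QQ)$ be the orthogonal complement of the $D_i$. The intersection form on $V$ is nondegenerate, and $V$ is the image of $H_2(U,\QQ)$, where $U=Z\setminus D$.

The singularities along $C$ do not depend on $g$. So the surfaces $Z$ form a smooth projective family over the open set of those $g$ for which $U$ is smooth. This family includes the smooth fibres of a Morse perturbation of the weighted homogeneous polynomial $x^4+y^5+z^7$ by a linear form, and $U$ is diffeomorphic to the Milnor fibre of that polynomial. By Picard--Lefschetz theory \cite[\S\S2--3]{AGV}, $H_2(U)$ has a basis of vanishing cycles whose Dynkin diagram is connected, and the reflections in these cycles are monodromy transformations.

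A nonzero monodromy invariant subspace of $V$ is not orthogonal to all these cycles. So it contains one of them, and by connectedness it contains them all. Thus $V$ is irreducible. For very general $g$, the subspace of algebraic classes in $V$ is monodromy invariant. It differs from $V$ because $p_g(Z)>0$, so it is zero. This proves (a).
\end{proof}

Corollary~\ref{kappa} and Theorem~\ref{gt}, together with the failure of Bott vanishing on curves of genus at least two, give the following.

\begin{corollary}
A smooth projective $n$-fold of general type with Bott vanishing, $n\geqslant1$, exists if and only if $n\geqslant2$.
\end{corollary}

\end{document}
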